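# Worst-case coverage after a specification pre-test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Empirical studies often report a confidence interval only if a specification test is passed. When the tested assumption holds, this practice is known not to reduce coverage. When it fails, coverage given a pass can be near zero although unconditional coverage is nominal. We settle the worst-case form of this problem. For every symmetric convex pre-test and confidence region, the worst conditional coverage over a Mahalanobis ball of violations is at least the worst unconditional coverage. The proof rests on a new noncentral Gaussian correlation inequality, which contains Royen's inequality as the case of no violation. For a scalar target and an arbitrary compact set of violations, we give a closed-form bias bound that is valid after every such pre-test. No smaller bound works at all scales.

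## 1 Introduction

Specification tests decide which estimates get reported. Experiments and regression discontinuity designs are checked for covariate balance, and event studies are checked for pre-trends. Hence the relevant coverage of a reported interval is its coverage *conditional on passing the test*.

De Chaisemartin and D'Haultfœuille (2024) ask whether this conditional inference is less reliable than unconditional inference. They answer no when the tested assumption holds. However, researchers test an assumption because it may fail. For that case, they give sufficient conditions under which conditioning raises coverage, whereas Roth (2022) shows that it can aggravate bias and undercoverage.

The standard protection against a failing assumption is a bias-aware interval, which is calibrated to the worst case over a set of violations. Its guarantee is unconditional. To our knowledge, it has not been known whether the guarantee survives a pre-test. The difficulty is that the Gaussian correlation inequality, which settles the null case, is false for Gaussian vectors with nonzero mean.

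In this study, we resolve the question in two steps. First, we prove a correlation inequality that holds for every mean. It implies that pre-testing never lowers worst-case coverage over a Mahalanobis ball, whatever the radius, the dimensions, or the dependence between the estimator and the test. Second, for a scalar target, we bound the effect of any pre-test at each individual violation. This bound gives a necessary and sufficient condition for a bias-aware interval to survive all pre-tests at all scales. It also gives a correction when the condition fails.

These results contribute to the literature on inference under local misspecification (Donoho, 1994; Andrews, Gentzkow and Shapiro, 2020; Armstrong and Kolesár, 2021; Bonhomme and Weidner, 2022; Rambachan and Roth, 2023). We keep the estimator fixed. Switching estimators after a test is a different problem (Leeb and Pötscher, 2005), as is adjusting the estimator with the diagnostics (Sarfati and Vilfort, 2026).

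They also contribute to the theory of Gaussian inequalities. Royen (2014) proved the correlation inequality for symmetric convex sets, extending Šidák (1967) and Khatri (1967). Nakamura and Tsuji (2025) replaced symmetry by a zero Gaussian barycenter, and Milman, Nakamura and Tsuji (2026) and Courtade (2026) obtained further refinements. Our proof uses the Nakamura–Tsuji inequality after centering two factors by exponential tilts, a device that Mulgund (2026) uses for the weak simplex conjecture. The new step compares the tilted problem with a shift no longer than the original one.

Section 2 states the problem, and Section 3 gives the main results. Section 4 illustrates them, Section 5 treats Wald pre-tests and large samples, and Section 6 concludes. All proofs are in Appendix A.

## 2 Pre-testing under misspecification

Let $B\in\mathbb R^p$ be the scaled estimation error and $T\in\mathbb R^d$ the vector of diagnostic statistics. We work with their Gaussian limit.

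**Assumption 1.** $(B,T)\sim N(\theta,\Sigma)$, where $\theta=(\theta_B,\delta)$ lies in the range of $\Sigma$.

Here $\theta_B$ is the bias and $\delta$ is the violation of the tested restrictions. We measure misspecification by $\|\theta\|_\Sigma=(\theta'\Sigma^{+}\theta)^{1/2}$, where $\Sigma^+$ is the Moore–Penrose inverse.

**Assumption 2.** The pre-test is passed when $T\in K$, where $K=-K$ is convex and contains a neighborhood of the origin. The confidence region covers the target when $B\in A$, where $A=-A$ is convex.

Assumption 2 covers Wald tests, max tests, sums of squared $t$ statistics, and requirements that several such tests all be passed. The regions may be intervals, ellipsoids or simultaneous bands.

### 2.1 Without a violation, pre-testing is harmless

If $\theta=0$, Royen's inequality gives $P(B\in A\mid T\in K)\ge P(B\in A)$. This is the argument of de Chaisemartin and D'Haultfœuille (2024).

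### 2.2 With a violation, conditional coverage can collapse

Let $T\sim N(t(1,0.1)',I_2)$ and $B=(T_2-0.1T_1)/\sqrt{1.01}$. Then $B\sim N(0,1)$ for every $t$, so the usual interval has coverage $0.95$.

The 5% max test is passed when $\max(|T_1|,|T_2|)\le k\approx2.236$. Given a pass, both coordinates converge in probability to $k$ as $t\to\infty$. Hence $B$ converges to $0.9k/\sqrt{1.01}\approx2.003>1.96$, and conditional coverage tends to zero.

Thus no comparison can hold at each violation separately. We therefore compare worst cases, as bias-aware inference does.

## 3 Coverage guarantees after an arbitrary pre-test

### 3.1 A noncentral correlation inequality

Write $\gamma_m$ for the $N(m,I_n)$ law, $\gamma_m(f)=\int f\,d\gamma_m$, and $|\cdot|$ for the Euclidean norm.

**Theorem 3.1.** *Let $f,g:\mathbb R^n\to[0,\infty)$ be even and log-concave. For every $m\in\mathbb R^n$,*
$$\gamma_m(fg)\ \ge\ \gamma_m(g)\,\min_{|u|\le|m|}\gamma_u(f).\tag{3.1}$$

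At $m=0$, this is Royen's inequality. For other $m$, it says that conditioning on a symmetric convex set does no more damage than changing the direction of the mean. By Section 2.2, the minimum cannot be replaced by $\gamma_m(f)$.

**Proposition 3.1.** *Under Assumptions 1 and 2, for every $\mu\ge0$,*
$$\inf_{\|\theta\|_\Sigma\le\mu}P_\theta(B\in A\mid T\in K)\ \ge\ \inf_{\|\theta\|_\Sigma\le\mu}P_\theta(B\in A).$$
*Moreover, for every even convex loss $\ell\ge0$,*
$$\sup_{\|\theta\|_\Sigma\le\mu}E_\theta[\ell(B)\mid T\in K]\ \le\ \sup_{\|\theta\|_\Sigma\le\mu}E_\theta[\ell(B)].$$

Hence a region that is valid over the ball remains valid after the pre-test, with no adjustment. Both inequalities are equalities when $B$ and $T$ are independent.

**Remark 1 (Why this ball).** Suppose that the statistics are asymptotically linear with influence function $\psi$. Perturb the data distribution locally with score $s$, holding the target fixed. Le Cam's third lemma gives $\theta=E[\psi s]$. As $s$ ranges over $E[s^2]\le\mu^2$, the vector $\theta$ ranges over exactly $\|\theta\|_\Sigma\le\mu$. The ball is therefore the image of a local Hellinger neighborhood, as in Andrews, Gentzkow and Shapiro (2020).

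### 3.2 Scalar targets and arbitrary sets of violations

Many applications restrict violations in other ways, for example coordinate by coordinate. Let $p=1$ and $\operatorname{Var}(B)=1$, and suppose that $\Sigma_T=\operatorname{Var}(T)$ is nonsingular. Define
$$\lambda=\Sigma_T^{-1}\operatorname{Cov}(T,B),\quad \rho=(\lambda'\Sigma_T\lambda)^{1/2},\quad b=\theta_B-\lambda'\delta,\quad \|\delta\|=(\delta'\Sigma_T^{-1}\delta)^{1/2}.$$
Thus $\rho^2$ is the $R^2$ of $B$ on $T$, and $b$ is the bias that the tested violation does not explain. Put
$$D_\pm=b+\frac{\lambda'\delta\pm\rho\|\delta\|}{2},\qquad D=\max(D_+,-D_-)=\Big|b+\frac{\lambda'\delta}{2}\Big|+\frac{\rho\|\delta\|}{2}.$$
Since $|\lambda'\delta|\le\rho\|\delta\|$, we have $D_-\le\theta_B\le D_+$. Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$.

**Theorem 3.2.** *Under Assumptions 1 and 2, the median of $B$ given $T\in K$ lies in $[D_-,D_+]$. Moreover,*
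$$\begin{aligned}
P(B>c\mid T\in K)&\le\bar\Phi(c-D_+)&&\text{for }c\ge D_+,\\
P(B<-c\mid T\in K)&\le\bar\Phi(c+D_-)&&\text{for }c\ge -D_-,\\
P(|B|>c\mid T\in K)&\le P(|N(D,1)|>c)&&\text{for }c\ge D.
\end{aligned}$$

In words, a pre-test can move the explained bias $\lambda'\delta$ at most halfway toward the extreme values $\pm\rho\|\delta\|$.

Let $\mathcal M$ be a nonempty compact set of violations $(\delta,b)$, and define
$$\bar\theta=\max_{\mathcal M}|\lambda'\delta+b|,\qquad \bar D=\max_{\mathcal M}D\ \ge\ \bar\theta.$$
Let $\mathrm{cv}_\alpha(x)$ be the $(1-\alpha)$-quantile of $|N(x,1)|$. The usual bias-aware interval has half-length $\mathrm{cv}_\alpha(\bar\theta)$.

**Proposition 3.2.** *Let $0<\alpha\le1/2$.*

*(a) For every pre-test satisfying Assumption 2 and every $(\delta,b)\in\mathcal M$,*
$$P\big(|B|\le\mathrm{cv}_\alpha(\bar D)\mid T\in K\big)\ge1-\alpha.$$

*(b) If $0\le D'<\bar D$, there are such a pre-test and a point $(\delta,b)\in\mathcal M$ for which, under $(t\delta,tb)$,*
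$$P\big(|B|\le\mathrm{cv}_\alpha(tD')\mid T\in K\big)\to0\qquad\text{as }t\to\infty.$$

*Consequently, the usual interval for $t\mathcal M$ is conditionally valid for every pre-test and every $t>0$ if and only if $\bar D=\bar\theta$.*

**Remark 2 (Separate bounds).** Suppose that $\mathcal M$ restricts $\delta$ only through $\|\delta\|$. Then $\bar D=\bar\theta$, because $D\le\rho\|\delta\|+|b|$ and the right side equals the absolute bias for a suitable direction of $\delta$. This covers $\{\|\delta\|\le\mu_1,\ |b|\le\mu_2\}$ for all $\mu_1$ and $\mu_2$.

**Remark 3 (Meaning of sharpness).** Part (b) concerns large violations, at which the probability of passing may be small. We do not claim that $\mathrm{cv}_\alpha(\bar D)$ is the smallest valid critical value at a fixed scale or for a fixed pre-test.

## 4 A numerical illustration

Let $\Sigma_T=I_d$, $\lambda=(\rho,0,\ldots,0)'$ and $b=0$.

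Over the ball $\|\delta\|\le\tau$, we have $\bar D=\bar\theta=\rho\tau$, so no correction is needed. Over the box $\max_j|\delta_j|\le\tau$, we still have $\bar\theta=\rho\tau$, but $\bar D=\rho\tau(1+\sqrt d)/2$. The reason is that a pre-test can mix the first diagnostic with others that are irrelevant to the estimator.

**Table 1.** Half-lengths that are valid after every pre-test ($\alpha=0.05$, $\rho\tau=0.5$).

| $d$ | 1 | 9 | 25 | 49 |
|---|---|---|---|---|
| Ball | 2.181 | 2.181 | 2.181 | 2.181 |
| Box | 2.181 | 2.646 | 3.145 | 3.645 |

*Notes:* Entries are values of $\mathrm{cv}_{0.05}(\bar D)$. The usual bias-aware half-length is 2.181 in every cell.

## 5 Extension

### 5.1 Wald pre-tests

The correction in Table 1 protects against all pre-tests. The Wald test of all the restrictions needs less.

**Proposition 5.1.** *In the setting of Section 3.2, let $K=\{x:x'\Sigma_T^{-1}x\le k^2\}$. Then Theorem 3.2 holds with $D_-=\min(b,\theta_B)$, $D_+=\max(b,\theta_B)$ and $D=\max(|b|,|\theta_B|)$.*

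Hence, for $\alpha\le1/2$, the usual bias-aware interval survives this pre-test whenever $(\delta,b)\in\mathcal M$ implies $(0,b)\in\mathcal M$. The box in Section 4 has this property.

### 5.2 Large samples

Let $\hat B_n$ and $\hat T_n$ be the sample statistics, including any estimated standardization. Let $R$ and $S$ be seminorms. The test is passed when $S(\hat T_n)\le\hat k_n$, and the region covers the target when $R(\hat B_n)\le\hat c_n$.

**Proposition 5.2.** *Suppose that, along a sequence of data distributions, $(\hat B_n,\hat T_n)$ converges in distribution to $(B,T)$ satisfying Assumption 1. Suppose also that $\hat k_n\to k>0$ and $\hat c_n\to c>0$ in probability. Then*
$$P\big(R(\hat B_n)\le\hat c_n\mid S(\hat T_n)\le\hat k_n\big)\to P\big(R(B)\le c\mid S(T)\le k\big).$$

The guarantees for symmetric regions therefore hold asymptotically along every such sequence.

## 6 Conclusion

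A pre-test can destroy coverage at a particular violation, but it cannot lower the worst coverage over a Mahalanobis ball. Researchers who use such a ball may report their usual bias-aware region after any symmetric convex test.

For a scalar target and other sets of violations, we recommend computing $\bar D$. If it equals the usual bias bound, nothing changes. Otherwise, one may use $\bar D$ as the bias bound, or use the Wald pre-test when Proposition 5.1 justifies the usual interval.

Two questions remain. One is an analogue of Proposition 3.2 for vector targets. The other concerns asymmetric pre-tests, such as tests of moment inequalities.

## Appendix A Formal results

### A.1 Setup and notation

Write $\phi$ for the standard normal density in any dimension, $\gamma=\gamma_0$, and $\le_{st}$ for stochastic order. We use Prékopa's (1973) theorem that integrating a log-concave function over some of its variables gives a log-concave function. An even log-concave function is bounded by its value at zero.

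### A.2 Preliminary lemmas

The first lemma is the Nakamura–Tsuji (2025) inequality. In this form, it is Corollary 2 of Courtade (2026) with identity covariances and zero tilt.

**Lemma A.1.** *Let $f,g:\mathbb R^n\to[0,\infty)$ be upper semicontinuous and log-concave, with $\gamma(f),\gamma(g)\in(0,\infty)$ and $\int xf\,d\gamma=\int xg\,d\gamma=0$. Then $\gamma(fg)\ge\gamma(f)\gamma(g)$.*

The second lemma bounds the displacement of all quantiles. The corresponding bound for means follows from Brascamp and Lieb (1976). The bounded Stein kernels of Fathi (2019) offer a related route, but we give a direct proof.

**Lemma A.2.** *Let $g$ be bounded and log-concave on $\mathbb R^n$ with $\gamma(g)>0$, and let $a$ be a unit vector. Let $Y_m=a'X$, where $X$ has density proportional to $g(x)\phi(x-m)$. Then*
$$Y_m\le_{st}Y_0+\kappa,\qquad \kappa=\frac{|m|+a'm}{2}.$$

*Proof.* Convolving $g$ with a narrow Gaussian density gives a positive, smooth, log-concave function with bounded derivatives. These convolutions converge to $g$ boundedly and almost everywhere, so the corresponding laws converge. We may therefore assume that $g$ has these properties.

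Rotate so that $a$ is the first coordinate vector, and write $x=(y,z)$ and $m=(m_1,\tilde m)$. Define
$$\Lambda(y,s)=\log\int g(y,z)\,e^{-|z-s\tilde m|^2/2}\,dz,$$
with $\Lambda=\log g(y)$ and $\tilde m=0$ if $n=1$. This function is smooth, and it is jointly concave by Prékopa's theorem.

Differentiating twice shows that $\Lambda_{ss}$ is a variance minus $|\tilde m|^2$, so $-\Lambda_{ss}\le|\tilde m|^2$. Put $H=-\Lambda_{yy}\ge0$. Concavity then gives $\Lambda_{ys}^2\le H|\tilde m|^2$. Since $\kappa\ge0$, $\kappa\ge m_1$ and $4\kappa(\kappa-m_1)=|\tilde m|^2$,
$$\Lambda_{ys}\le2\sqrt{\kappa H(\kappa-m_1)}\le\kappa H+\kappa-m_1.\tag{A.1}$$

Up to a function of $s$, the log density of $Y_{sm}-s\kappa$ is
$$Q(y,s)=\Lambda(y+s\kappa,s)-\tfrac12\big(y+s(\kappa-m_1)\big)^2.$$
By (A.1), with the derivatives of $\Lambda$ evaluated at $(y+s\kappa,s)$,
$$Q_{ys}=-\kappa H+\Lambda_{ys}-(\kappa-m_1)\le0.$$
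Hence the ratio of the density of $Y_m-\kappa$ to that of $Y_0$ is nonincreasing. This implies the stochastic order. ∎

The third lemma is a one-dimensional consequence of Caffarelli's (2000) contraction theorem. We include a short proof.

**Lemma A.3.** *Let $V$ have density $\pi(v)=e^{-v^2/2}h(v)$ with $h$ log-concave, and let $M$ be its median. For $s\ge0$, both $P(V>M+s)$ and $P(V<M-s)$ are at most $\bar\Phi(s)$.*

*Proof.* Let $\Pi$ be the distribution function, and fix $t$ in the interior of the support. By log-concavity, $h(v)\le h(t)e^{r(v-t)}$ for some $r$ and all $v$. With $z=t-r$, integration gives
$$\frac{\Pi(t)}{\pi(t)}\le\frac{\Phi(z)}{\phi(z)},\qquad \frac{1-\Pi(t)}{\pi(t)}\le\frac{\bar\Phi(z)}{\phi(z)}.$$
Put $y=\Phi^{-1}(\Pi(t))$. If $y\ge z$, use the first inequality and the fact that $\Phi/\phi$ increases. If $y<z$, use the second and the fact that $\bar\Phi/\phi$ decreases. In both cases, $\pi(t)\ge\phi(y)$.

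Thus $\Phi^{-1}\circ\Pi$ has derivative at least one inside the support. It vanishes at $M$, which gives both bounds. ∎

### A.3 Proofs of the main results

**Proof of Theorem 3.1.** Put $\mu=|m|$. The claim is trivial if $\gamma(f)=0$ or $\gamma(g)=0$, so assume that both are positive.

*Step 1: Reduction to Lipschitz potentials.* Write $f=e^{-U}$, and define
$$U_L(x)=\inf_y\{U(y)+L|x-y|\},\qquad f_L=e^{-U_L}.$$
The function $U_L$ is finite, even, convex and $L$-Lipschitz. Also $f\le f_L\le f(0)$. As $L\to\infty$, $f_L\to f$ outside the boundary of $\{f>0\}$, which is a null set. Define $g_L$ in the same way.

If (3.1) holds for $f_L$ and $g_L$, then
$$\gamma_m(f_Lg_L)\ge\gamma_m(g)\min_{|u|\le\mu}\gamma_u(f),$$
and dominated convergence gives (3.1) for $f$ and $g$. We may therefore assume that $\log f$ and $\log g$ are $L$-Lipschitz.

Define $F(u)=-\log\gamma_u(f)$ and $G(u)=-\log\gamma_u(g)$. Both are smooth, even and $L$-Lipschitz, and both are convex by Prékopa's theorem. In particular, $G$ is minimized at zero and $\nabla G(0)=0$.

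Differentiation shows that the probability measure proportional to $f\,d\gamma_u$ has mean $u-\nabla F(u)$ and covariance $I-\nabla^2F(u)$. Hence $\nabla^2F\preceq I$. The same statements hold for $G$.

*Step 2: A common barycenter.* The map
$$(\xi,\eta)\mapsto\big(\nabla F(m-\eta),\ \nabla G(m-\xi)\big)$$
is continuous and sends $\{|\xi|\le L,\ |\eta|\le L\}$ into itself. By Brouwer's theorem, it has a fixed point $(\xi,\eta)$. Set
$$u=m-\eta,\qquad v=m-\xi,\qquad x=m-\xi-\eta.$$
Then $\nabla F(u)=\xi$ and $\nabla G(v)=\eta$. The normalized measures $f\,d\gamma_u$ and $g\,d\gamma_v$ therefore both have mean $x$.

Let $\tilde f(z)=f(x+z)e^{\xi'z}$ and $\tilde g(z)=g(x+z)e^{\eta'z}$. These functions are continuous and log-concave. Since $\phi(x+z-u)=\phi(z)e^{\xi'z-|\xi|^2/2}$, and similarly for $v$, both have Gaussian barycenter zero. Moreover,
$$\gamma(\tilde f)=e^{|\xi|^2/2}\gamma_u(f),\quad \gamma(\tilde g)=e^{|\eta|^2/2}\gamma_v(g),\quad \gamma(\tilde f\tilde g)=e^{|\xi+\eta|^2/2}\gamma_m(fg).$$
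Lemma A.1 now yields
$$-\log\gamma_m(fg)\le F(u)+G(v)+\xi'\eta.\tag{A.2}$$
It remains to bound the right side by $G(m)+F(w)$ for some $w$ with $|w|\le\mu$.

*Step 3: The case $|u|\le\mu$.* By convexity,
$$G(m)\ge G(v)+\eta'(m-v)=G(v)+\xi'\eta.$$
Hence $w=u$ gives the required bound.

*Step 4: The case $|u|>\mu$.* The convex function $J(y)=G(y)-\eta'y$ is minimized at $v$. It satisfies $\nabla J(0)=-\eta$ and $\nabla^2J\preceq I$. Therefore,
$$G(v)-\eta'v\le J(\eta)\le G(0)-\tfrac12|\eta|^2\le G(m)-\tfrac12|\eta|^2.$$
Because $v+\xi=m$ and $u=m-\eta$, it follows that
$$G(v)+\xi'\eta\le G(m)+\eta'm-\tfrac12|\eta|^2=G(m)+\tfrac12(\mu^2-|u|^2).\tag{A.3}$$

The function $y\mapsto|y|^2/2-F(y)$ is even and convex, so it is nondecreasing along rays from the origin. For $w=\mu u/|u|$, this gives
$$F(u)\le F(w)+\tfrac12(|u|^2-\mu^2).\tag{A.4}$$
Adding (A.3) and (A.4) bounds the right side of (A.2) by $G(m)+F(w)$. ∎

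**Proof of Proposition 3.1.** Fix $\theta$ with $\|\theta\|_\Sigma\le\mu$. Write $(B,T)=\Sigma^{1/2}X$, where $X\sim\gamma_m$ and $m=(\Sigma^+)^{1/2}\theta$. Then $|m|\le\mu$.

As functions of $X$, the indicators $f=1\{B\in A\}$ and $g=1\{T\in K\}$ are even and log-concave, and $\gamma_m(g)>0$. Every $u$ with $|u|\le\mu$ corresponds to the mean $\Sigma^{1/2}u$, which satisfies $\|\Sigma^{1/2}u\|_\Sigma\le\mu$. Theorem 3.1 gives the first claim.

For the second claim, let $\mathcal R$ be the unconditional worst-case risk, which we may assume finite. Take $f=e^{-\varepsilon\ell(B)}$. Theorem 3.1 and Jensen's inequality give
$$E_\theta[e^{-\varepsilon\ell(B)}\mid T\in K]\ge e^{-\varepsilon\mathcal R}\ge1-\varepsilon\mathcal R.$$
Hence $E_\theta[(1-e^{-\varepsilon\ell(B)})/\varepsilon\mid T\in K]\le\mathcal R$. Let $\varepsilon\downarrow0$ and apply monotone convergence. ∎

**Proof of Theorem 3.2.** Put $X=\Sigma_T^{-1/2}T$ and $m=\Sigma_T^{-1/2}\delta$. Choose a unit vector $a$ with $\Sigma_T^{1/2}\lambda=\rho a$. Then $|m|=\|\delta\|$ and $\rho\,a'm=\lambda'\delta$. We may write
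$$B=b+\rho\,a'X+\sigma Z,\qquad \sigma^2=1-\rho^2,\tag{A.5}$$
where $Z$ is standard normal and independent of $X$.

Let $g$ be the indicator of $\Sigma_T^{-1/2}K$. Given $T\in K$, the pair $(X,Z)$ has a standard Gaussian density multiplied by a log-concave function. The variable $B-b$ is a linear function of this pair with a unit coefficient vector. After a rotation, Prékopa's theorem shows that the conditional density of $B$ has the form in Lemma A.3. In particular, it has a unique median $M$.

By Lemma A.2, the conditional law of $B$ is stochastically at most that of $D_++\rho Y_0+\sigma Z$. Since $g$ is even, $\rho Y_0+\sigma Z$ is symmetric about zero. Hence $M\le D_+$. Applying Lemma A.2 with $-a$ gives $M\ge D_-$.

The one-sided bounds now follow from Lemma A.3. For $c\ge D\ge|M|$, the same lemma gives
$$P(|B|>c\mid T\in K)\le\bar\Phi(c-M)+\bar\Phi(c+M).$$
The right side is $P(|N(M,1)|>c)$, which is nondecreasing in $|M|$. ∎

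**Proof of Proposition 3.2.** For (a), note that $P(|N(\bar D,1)|\le\bar D)<1/2$. Hence $\mathrm{cv}_\alpha(\bar D)\ge\bar D\ge D$, and the last bound of Theorem 3.2 applies.

For (b), choose a point of $\mathcal M$ with $D=\bar D$. Replacing $B$ by $-B$ if necessary, assume that $D=D_+$. Use the notation of (A.5).

If $|m|+a'm=0$, let $P_0$ be the zero matrix. Otherwise, let $P_0$ be the orthogonal projection onto the span of $a+m/|m|$. In both cases,
$$a'P_0m=\tfrac12(|m|+a'm).$$
Fix $k>0$, and let the pre-test be passed when $|(I-P_0)X|\le k$. This test satisfies Assumption 2 and is independent of $(P_0X,Z)$.

Under $(t\delta,tb)$ and given a pass, (A.5) becomes
$$B=tD_++W_1+W_2,$$
where $W_1$ is centered normal with variance at most one and $|W_2|\le k$. Since $\mathrm{cv}_\alpha(tD')\le tD'+\Phi^{-1}(1-\alpha/2)$ and $D'<D_+$, conditional coverage tends to zero.

For the final statement, note that $\bar D$ and $\bar\theta$ both scale linearly with $\mathcal M$. If they are equal, apply (a) to $t\mathcal M$. If $\bar D>\bar\theta$, apply (b) with $D'=\bar\theta$. ∎

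**Proof of Proposition 5.1.** In (A.5), the test is passed when $|X|\le k$. Write $Y=a'X$, and let $X^\perp$ be the component of $X$ orthogonal to $a$. These two variables are independent. Given a pass, $Y$ has density proportional to $h(y)\phi(y-a'm)$, where
$$h(y)=P(y^2+|X^\perp|^2\le k^2).$$
The function $h$ is even, and it is log-concave by Prékopa's theorem.

Apply Lemma A.2 in dimension one with weight $h$, in both directions. The two displacements are $\max(a'm,0)$ and $\min(a'm,0)$. As in the proof of Theorem 3.2, the conditional median of $B$ therefore lies between $b$ and $b+\rho\,a'm=\theta_B$. The tail bounds follow from Lemma A.3. ∎

**Proof of Proposition 5.2.** Write $(B,T)=\Sigma^{1/2}X$ as in the proof of Proposition 3.1. Then $R(B)$ and $S(T)$ are seminorms of $X$. A level set of a seminorm at a positive level is empty or is the boundary of a convex set, so it has probability zero. Also $P(S(T)\le k)>0$.

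By Slutsky's theorem and the portmanteau theorem, the numerator and denominator of the conditional probability converge to their Gaussian counterparts. ∎

## References

Andrews, I., M. Gentzkow and J. M. Shapiro (2020). On the informativeness of descriptive statistics for structural estimates. *Econometrica* 88.

Armstrong, T. B. and M. Kolesár (2021). Sensitivity analysis using approximate moment condition models. *Quantitative Economics* 12.

Bonhomme, S. and M. Weidner (2022). Minimizing sensitivity to model misspecification. *Quantitative Economics* 13.

Brascamp, H. J. and E. H. Lieb (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *Journal of Functional Analysis* 22.

Caffarelli, L. A. (2000). Monotonicity properties of optimal transportation and the FKG and related inequalities. *Communications in Mathematical Physics* 214.

Courtade, T. A. (2026). Convex-order minorants and Gaussian correlation inequalities. arXiv:2612.29273.

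de Chaisemartin, C. and X. D'Haultfœuille (2024). Is inference conditional on not rejecting a pre-test less reliable than unconditional inference? arXiv:2407.03725.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Annals of Statistics* 22.

Fathi, M. (2019). Stein kernels and moment maps. *Annals of Probability* 47.

Khatri, C. G. (1967). On certain inequalities for normal distributions and their applications to simultaneous confidence bounds. *Annals of Mathematical Statistics* 38.

Leeb, H. and B. M. Pötscher (2005). Model selection and inference: facts and fiction. *Econometric Theory* 21.

Milman, E., S. Nakamura and H. Tsuji (2026). The Gaussian conjugate Rogers–Shephard inequality. arXiv:2602.07981.

Mulgund, A. (2026). Stochastic domination of Gaussian maxima: a resolution of the weak simplex conjecture. arXiv:2607.14087.

Nakamura, S. and H. Tsuji (2025). The Gaussian correlation inequality for centered convex sets and the case of equality. arXiv:2504.04337.

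Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Scientiarum Mathematicarum* 34.

Rambachan, A. and J. Roth (2023). A more credible approach to parallel trends. *Review of Economic Studies* 90.

Roth, J. (2022). Pretest with caution: event-study estimates after testing for parallel trends. *American Economic Review: Insights* 4.

Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. *Far East Journal of Theoretical Statistics* 48.

Sarfati, R. and V. Vilfort (2026). Integrating diagnostic checks into estimation. arXiv:2604.16690.

Šidák, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. *Journal of the American Statistical Association* 62.
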